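# A short proof of the Maillet–Niccoli separation of variables theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillet and Niccoli showed that the transfer matrix of the twisted inhomogeneous $gl_n$ chain generates a basis in which its eigenvectors factorize, and that its eigenvalues are exactly the solutions of $N$ equations of degree $n$. We prove this by replacing the twist matrix with a variable. The theorem then follows from three short lemmas about permuting the variables of a polynomial. The proof uses no fused transfer matrices, quantum determinant, Bethe ansatz or counting of solutions. It treats all ranks and all nonderogatory twists at once, and it replaces genericity of the inhomogeneities by an explicit condition.

## 1. The theorem

Let $\mathcal H=(\mathbb C^n)^{\otimes N}$, let $P_{ab}$ exchange the factors $a$ and $b$, and let $0$ label an auxiliary copy of $\mathbb C^n$. The transfer matrix with twist $K\in\operatorname{End}\mathbb C^n$ is
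$$T(\lambda)=\operatorname{tr}_0M_0(\lambda),\qquad M_0(\lambda)=K_0(\lambda-\xi_N+P_{0N})\cdots(\lambda-\xi_1+P_{01}).$$
The usual parameter $\eta\neq0$ has been scaled to $1$. An *eigenvalue* is a function $t$ such that $T(\lambda)|t\rangle=t(\lambda)|t\rangle$ for all $\lambda$ and some fixed vector $|t\rangle\ne0$.

We assume that $K$ is nonderogatory ("$w$-simple" in [1]). This means that there is a *cyclic covector* $s$, one for which $s,sK,\dots,sK^{n-1}$ is a basis. The matrix $K$ may be singular or non-diagonalizable. We also assume
$$\xi_a-\xi_b\notin\{0,1,-1\}\qquad(a\ne b).\tag{1}$$

Write $\operatorname{Res}_a$ for the residue at $\lambda=\xi_a$, and put
$$d(\lambda)=\prod_a(\lambda-\xi_a),\qquad r(\lambda)=\frac{d(\lambda+1)}{d(\lambda)},\qquad \chi(z)=\det(K-z)=\sum_{k=0}^ne_k(-z)^{n-k}.$$
Since $T(\lambda)=e_1\lambda^N+O(\lambda^{N-1})$, we have
$$\frac{T(\lambda)}{d(\lambda)}=e_1+\sum_a\frac{H_a}{\lambda-\xi_a},\qquad H_a=\frac{T(\xi_a)}{d'(\xi_a)}.\tag{2}$$
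For unknowns $x=(x_1,\dots,x_N)$, define
$$\tau_0=1,\qquad \tau_{k+1}(\lambda)=e_{k+1}+\sum_a\frac{x_a\,\tau_k(\xi_a-1)}{\lambda-\xi_a}\quad(0\le k<n),\tag{3}$$
$$F_a(x)=\operatorname{Res}_a(\tau_n-e_nr)=x_a\,\tau_{n-1}(\xi_a-1)-e_n\frac{d(\xi_a+1)}{d'(\xi_a)}.\tag{4}$$

**Theorem.** Let $\langle S_0|=s^{\otimes N}$.

**(A)** The covectors $\langle h|=\langle S_0|\prod_aT(\xi_a)^{h_a}$, for $h\in\{0,\dots,n-1\}^N$, form a basis of $\mathcal H^*$.

**(B)** The kernel of the map $\mathbb C[x]\to\mathcal H^*$, $p\mapsto\langle S_0|p(H_1,\dots,H_N)$, is the ideal $J=(F_1,\dots,F_N)$.

**(C)** The eigenvalues of $T$ are exactly the polynomials $t=d\,\tau_1$ with $F_1(x)=\dots=F_N(x)=0$. Each has a unique eigenvector up to scale, which can be normalized so that
$$\langle h|t\rangle=\prod_at(\xi_a)^{h_a}.$$

**(D)** Statement (A) holds with a covector $\langle S|$ in place of $\langle S_0|$ if and only if $\langle S|t\rangle\ne0$ for every eigenvector. This excludes only finitely many hyperplanes. The formula in (C) then holds for $\langle S|$ too.

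### Comparison with the original statement

The main result of [1] consists of the basis (Propositions 2.4 and 5.3) and the complete spectrum (Theorem 3.1 for $n=2$, Theorem 5.1 for $n=3$). The unknowns there are the values $t(\xi_a)=d'(\xi_a)x_a$.

For $n=2$, the equations of [1] are
$$t(\xi_a)\,t(\xi_a-1)=e_2\,d(\xi_a+1)\,d(\xi_a-1).$$
These read $d'(\xi_a)d(\xi_a-1)F_a=0$.

For $n=3$, [1] also assumes $\xi_a-\xi_b\neq\pm2$. It defines a polynomial $t_2(\lambda)=e_2\lambda^{2N}+\cdots$ by the conditions $t_2(\xi_a)=0$ and $t_2(\xi_a-1)=t(\xi_a)t(\xi_a-1)$. Thus $t_2(\lambda)=d(\lambda)d(\lambda+1)\tau_2(\lambda+1)$. The cubic equations of [1] are
$$t(\xi_a)\,t_2(\xi_a-2)=e_3\,d(\xi_a+1)\,d(\xi_a-1)\,d(\xi_a-2).$$
These read $d'(\xi_a)d(\xi_a-1)d(\xi_a-2)F_a=0$.

In both cases the factor in front of $F_a$ is nonzero, so the Theorem contains these results in full.

## 2. Previous proofs and what is new

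Maillet and Niccoli [1] prove the basis property for almost all $\xi$, by sending the inhomogeneities to infinity. They obtain the necessity of the equations from the fusion relations for higher transfer matrices. For $n=3$, they prove sufficiency by induction on the number of zeros in $h$, using several interpolation formulas. Their sequel [2] extends this to all $n$ through a longer reduction, given in its Appendix A. For trigonometric chains, Appendix B of [3] avoids computing the action on the basis. That work still relies on fusion, and it assumes a diagonalizable twist.

There are other approaches to closely related results.

- Mukhin, Tarasov and Varchenko [4] treat invertible diagonal twists with distinct eigenvalues, under a weaker condition than (1). They identify each weight space with the algebra of functions on a fibre of a discrete Wronski map. Their proof uses the Bethe ansatz and Yangian representation theory.
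- Ryan and Volin [5] construct separated bases in more general representations, using fusion and Gelfand–Tsetlin theory.
- Mashanova-Golikova [6] obtains cyclic vectors for $gl_2$ by reduction to a nilpotent twist.

The recent papers [7] and [8] use this framework to study non-nested Bethe equations and generalized eigenvectors for $gl_2$, respectively.

**What is new is the proof.** It constructs one linear bijection $\Phi:\mathbb C[x]\to\mathbb C[z]$, independent of $K$ and $n$, which carries the ideal $J$ onto the ideal $(\chi(z_1),\dots,\chi(z_N))$. The spectral equations thereby become the Cayley–Hamilton equations of the individual sites. The basis property, necessity and sufficiency all follow from this one map, and the fusion relations are not an input.

The proof also gives more than [1, 2]: the explicit covector $s^{\otimes N}$ works for every $\xi$ satisfying (1).

Some ingredients are familiar. Viewing $\mathcal H^*$ as a regular representation is the viewpoint of [2, 4]. The fact that the companion form of $K$ removes the dependence on the twist was exploited in [5]. The product formula in Lemma 2 is standard, and $g_f$ in Lemma 3 is the usual one-magnon wave function. Everything needed about them is proved below.

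## 3. Proof of the Theorem

### Two standard facts

First, the operators $T(\lambda)$ commute. Indeed, the Yang–Baxter equation for $\lambda+P$, together with $[P,K\otimes K]=0$, shows that $\lambda-\mu+P_{00'}$ intertwines $M_0(\lambda)M_{0'}(\mu)$ with $M_{0'}(\mu)M_0(\lambda)$. Now take the trace over both auxiliary spaces.

Second, put $u_{ab}=1/(\xi_a-\xi_b)$ and $R_{ab}=1+u_{ab}P_{ab}$. At $\lambda=\xi_a$, the factor of $M_0(\lambda)$ at site $a$ is $P_{0a}$, and $\operatorname{tr}_0P_{0a}=1$. This gives
$$H_a=R_{a,a-1}\cdots R_{a1}\,K_a\,R_{aN}\cdots R_{a,a+1}.\tag{5}$$
By (1),
$$R_{ab}R_{ba}=1-u_{ab}^2\ne0.\tag{6}$$

### Replacing the twist by a variable

Let $\mathcal P=\mathbb C[z_1,\dots,z_N]$, with $P_{ab}$ acting by exchanging $z_a$ and $z_b$. Let $\mathcal B\subset\mathcal P$ be the space of polynomials of degree less than $n$ in each variable. Define
$$\pi:\mathcal P\to\mathcal H^*,\qquad \pi(f)=\langle S_0|f(K_1,\dots,K_N).$$
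Since $s$ is cyclic, $\pi$ maps $\mathcal B$ bijectively onto $\mathcal H^*$. By Cayley–Hamilton and division with remainder, its kernel is
$$I=(\chi(z_1),\dots,\chi(z_N)).$$

We have $\pi(z_af)=\pi(f)K_a$. Since $\langle S_0|$ is symmetric, we also have $\pi(P_{ab}f)=\pi(f)P_{ab}$. By (5), the operators
$$X_a=A_a\,z_a\,B_a,\qquad A_a=R_{a,a+1}\cdots R_{aN},\qquad B_a=R_{a1}\cdots R_{a,a-1}$$
on $\mathcal P$ therefore satisfy $\pi(X_af)=\pi(f)H_a$.

The $X_a$ depend on neither $K$ nor $n$, and they commute. To see this, take for $K$ a nilpotent Jordan block of size $m$. Then $[X_a,X_b]f$ lies in $(z_1^m,\dots,z_N^m)$. This holds for every $m$, so $[X_a,X_b]f=0$.

We may thus define
$$\Phi:\mathbb C[x]\to\mathcal P,\qquad \Phi(p)=p(X)\,1,\qquad\text{so that}\quad\pi\Phi(p)=\langle S_0|p(H).$$

Call a subspace of $\mathcal P$ *stable* if permutations of the variables preserve it. By (6), $A_a$ and $B_a$ are invertible and map each stable subspace onto itself.

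**Lemma 1.** If $W$ is stable, then $\mathbb C[X]\,W=\mathcal P\,W$. Moreover, $\Phi$ is bijective.

*Proof.* Expand $A_a$. Each term other than $1$ is a multiple of a permutation $P_{ab_1}\cdots P_{ab_k}$ with $a<b_1<\dots<b_k$. This permutation sends $z_a$ to $z_{b_k}$. Hence, for $w\in W$,
$$A_a(z_aw)\equiv z_aw\quad\text{modulo}\quad\sum_{b>a}z_bW.$$
Since $B_aW=W$, downward induction on $a$ gives $\sum_{b\ge a}X_bW=\sum_{b\ge a}z_bW$. In particular,
$$\sum_bX_bW=\sum_bz_bW.$$
The right side is again stable. Iterating gives $\sum_{|h|=k}X^hW=\sum_{|h|=k}z^hW$ for every $k$, which proves the first claim.

Taking $W=\mathbb C\cdot1$ shows that $\Phi$ maps the forms of degree $k$ in $x$ onto the forms of degree $k$ in $z$. These spaces have the same finite dimension, so $\Phi$ is bijective. ∎

**Lemma 2.** The polynomials $\Phi(x^h)$, for $h\in\{0,\dots,n-1\}^N$, form a basis of $\mathcal B$.

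*Proof.* They are independent by Lemma 1, and $\dim\mathcal B=n^N$. It remains to show that they lie in $\mathcal B$.

Put $D_b^{(k)}=R_{kb}R_{k-1,b}\cdots R_{1b}$. By induction on $k$,
$$X_k\cdots X_1=\text{const}\cdot D^{(k)}_{k+1}\cdots D^{(k)}_N\,z_1\cdots z_k.$$
Indeed, $B_{k+1}D_{k+1}^{(k)}$ is a scalar by (6), and the rest of the induction step only interchanges factors with disjoint indices.

For $k=N$ this says that $X_N\cdots X_1$ is a multiple of $z_1\cdots z_N$. Therefore $(X_1\cdots X_N)^{n-1}1\in\mathcal B$.

Finally, $X_af\in\mathcal B$ implies $f\in\mathcal B$, because each of $A_a$, $z_a$ and $B_a$ has this property. Removing factors $X_a$ one at a time gives $X^h1\in\mathcal B$. ∎

**Lemma 3.** The polynomials $\Phi(F_1),\dots,\Phi(F_N)$ have the same linear span as $\chi(z_1),\dots,\chi(z_N)$.

*Proof.* For a polynomial $f$ in one variable, put
$$g_f(\lambda)=\sum_b\frac{f(z_b)}{\lambda-\xi_b}\prod_{c<b}\Big(1+\frac1{\lambda-\xi_c}\Big).$$
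For $f=1$ the sum telescopes, giving $g_1=r-1$.

Fix $a$, and write $u_b=u_{ab}$ and $\rho_a=\prod_{c<a}(1+u_c)\neq0$. Expand as in Lemma 1, and group the terms by their rightmost transposition:
$$A_af(z_a)=f(z_a)+\sum_{b>a}u_bf(z_b)\prod_{a<c<b}(1+u_c),\tag{7}$$
$$R_{a-1,a}\cdots R_{1a}f(z_a)=f(z_a)-\sum_{b<a}u_bf(z_b)\prod_{b<c<a}(1-u_c).\tag{8}$$
The right side of (7) is $\rho_a^{-1}\operatorname{Res}_ag_f$.

The right side of (8) is $-g_f(\xi_a-1)\prod_{c<a}(1-u_c)$. Indeed, at $\lambda=\xi_a-1$ the quantity $1/(\lambda-\xi_c)$ equals $u_c/(1-u_c)$ for $c\ne a$, and equals $-1$ for $c=a$. In particular the terms of $g_f$ with $b>a$ vanish there.

Applying $B_a$ to (8) and using (6), we obtain
$$\operatorname{Res}_ag_f=\rho_aA_af(z_a),\qquad B_a\,g_f(\xi_a-1)=-\rho_af(z_a).$$
Together these give
$$X_a\,g_f(\xi_a-1)=-\operatorname{Res}_ag_{zf}.\tag{9}$$

Let $\chi_0=1$ and $\chi_{k+1}=e_{k+1}-z\chi_k$, so that $\chi_n=\chi$. We claim that
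$$\Phi(\tau_k(\lambda))=e_k\,r(\lambda)-g_{\chi_k}(\lambda).$$
For $k=0$ this is the identity $g_1=r-1$. Suppose it holds for $k$. Since $r(\xi_a-1)=0$, equations (3) and (9) give
$$\Phi(\tau_{k+1})=e_{k+1}+\sum_a\frac{\operatorname{Res}_ag_{z\chi_k}}{\lambda-\xi_a}=e_{k+1}+g_{z\chi_k}=e_{k+1}r-g_{\chi_{k+1}}.$$
The middle equality holds because $g_f$ has only simple poles and vanishes at infinity. This proves the claim.

Taking residues for $k=n$ yields
$$\Phi(F_a)=-\operatorname{Res}_ag_\chi=-\rho_aA_a\chi(z_a).$$
By (7), this is an invertible triangular transformation of $\chi(z_1),\dots,\chi(z_N)$. ∎

### Conclusion

**(A)** Apply $\pi$ to Lemma 2, and recall that $T(\xi_a)=d'(\xi_a)H_a$.

**(B)** The span $W$ of the $\chi(z_a)$ is stable. Lemmas 3 and 1 give
$$\Phi(J)=\mathbb C[X]\,W=\mathcal P\,W=I.$$
Since $\Phi$ is bijective, $\ker\pi\Phi=J$.

**(C)** To $v\in\mathcal H$ attach the linear form $\ell_v(p)=\langle S_0|p(H)|v\rangle$. By (A) and (B), this identifies $\mathcal H$ with the linear forms on $\mathbb C[x]$ that vanish on $J$.

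For $y\in\mathbb C^N$, the equations $H_av=y_av$ become $\ell_v(x_ap)=y_a\ell_v(p)$ for all $p$. They hold exactly when $\ell_v$ is a multiple of evaluation at $y$. Evaluation at $y$ vanishes on $J$ exactly when all $F_a(y)=0$. In view of (2), this proves (C), with the normalization $\ell_v(1)=1$.

**(D)** By (A), we can write $\langle S|=\langle S_0|q(H)$. The new covectors are $\langle h|q(H)$, so they form a basis exactly when $q(H)$ is invertible. The $H_a$ can be triangularized simultaneously. Hence $q(H)$ is invertible exactly when $q(y)=\langle S|t\rangle$ is nonzero for every joint eigenvalue $y$. In that case, normalize $\langle S|t\rangle=1$. ∎

## 4. Complements

The proof of the Theorem is complete. This section derives the accompanying results of [1] on generic parameters and on the spectral curve. We do not treat its trigonometric models. "Generic" means outside a proper algebraic subset.

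### Product covectors and diagonalizability

The following corollary gives the remaining assertion of Proposition 2.4 of [1], and its Proposition 2.5.

**Corollary.** Let $s_1,\dots,s_N$ be cyclic covectors for $K$. For generic $\xi$, statement (A) holds with $\langle S|=s_1\otimes\dots\otimes s_N$. If $K$ has $n$ distinct eigenvalues, then $T$ is diagonalizable with simple spectrum for generic $\xi$.

*Proof.* By (5), $H_a\to K_a$ when all $|\xi_a-\xi_b|\to\infty$. The determinant of the covectors $\langle S|H^h$ is rational in $\xi$ and has a nonzero limit, so it is generically nonzero. For the second claim, choose constants $\alpha_a$ such that $\sum\alpha_aK_a$ has $n^N$ distinct eigenvalues. The same argument applies to the discriminant of the characteristic polynomial of $\sum\alpha_aH_a$. ∎

### The quantum spectral curve

Let $n\ge2$, assume $\xi_a-\xi_b\notin\{0,\pm1,\dots,\pm(n-1)\}$, and let $\kappa\ne0$ be an eigenvalue of $K$.

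Given an entire function $t$, put $x_a=t(\xi_a)/d'(\xi_a)$. Set $\sigma_0=1$, $\sigma_1=t/d$ and $\sigma_n=e_nr$. Obtain $\sigma_2,\dots,\sigma_{n-1}$ from $\sigma_1$ by the recursion (3). A *solution* is a nonzero polynomial $\varphi$ of degree at most $N$ such that
$$E(\lambda):=\sum_{k=0}^n(-\kappa)^{-k}\sigma_k(\lambda+k-1)\,\psi(\lambda+k)=0,\qquad\psi(\lambda)=\frac{\varphi(\lambda-1)}{d(\lambda)}.$$
It is *regular* if $\varphi(\xi_a)\ne0$ for all $a$. For $n=3$, multiplying $E(\lambda-2)$ by $\kappa^3d(\lambda+1)d(\lambda)d(\lambda-1)d(\lambda-2)$ gives the equation in Theorem 5.2 of [1].

**Proposition.**

1. If there is a regular solution, then $t$ is an eigenvalue.
2. If $t$ is an eigenvalue, solutions exist. They are exactly the nonzero polynomials of degree at most $N$ satisfying
$$\kappa\,d(\xi_a+1)\,\varphi(\xi_a-1)=t(\xi_a)\,\varphi(\xi_a)\qquad(1\le a\le N).\tag{10}$$
3. If $\kappa$ is a simple root of $\chi$, the solution for each eigenvalue is unique up to scale. For generic $\xi$, all these solutions are regular.

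*Proof.* We have $\sum_k(-\kappa)^{-k}e_k=0$. Hence $E=0$ forces $\sigma_1\to e_1$ at infinity, and then $\sigma_k=\tau_k$ for $k<n$. These equalities also hold when $t$ is an eigenvalue, so we may assume them.

The rational function $E$ then vanishes at infinity. Its poles are at most simple and lie at the distinct points $\xi_a-k$, for $0\le k<n$. Put
$$G_a=\kappa\operatorname{Res}_a\psi-x_a\psi(\xi_a+1),$$
so that (10) reads $G_a=0$. Only the terms $k$ and $k+1$ of $E$ contribute to the residue at $\xi_a-k$. By (3) and (4), this residue is
$$\kappa^{-1}(-\kappa)^{-k}\big[\tau_k(\xi_a-1)\,G_a+\delta_{k,n-1}F_a\,\psi(\xi_a+1)\big].$$
Thus $E=0$ if and only if (10) holds and $F_a\varphi(\xi_a)=0$ for all $a$. Parts 1 and 2 follow from (C), since (10) consists of $N$ homogeneous linear equations in $N+1$ coefficients.

For part 3, write $\sigma_k=e_k+c_k/\lambda+O(\lambda^{-2})$ and $m=N-\deg\varphi$. The coefficient of $1/\lambda$ in $E/\psi$ gives
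$$m\,(-\kappa)^{1-n}\chi'(\kappa)=\sum_k(-\kappa)^{-k}c_k.\tag{11}$$
So all solutions have the same degree, and are therefore proportional.

Suppose that non-regular solutions occur along a sequence with all $|\xi_a-\xi_b|\to\infty$. Since $H_a\to K_a$, we may pass to a subsequence on which $x_a\to\kappa_a$, an eigenvalue of $K$. By (3),
$$\tau_{k+1}(\xi_a-1)=e_{k+1}-\kappa_a\tau_k(\xi_a-1)+o(1).$$
Hence $c_k=\sum_ax_a\tau_{k-1}(\xi_a-1)$ tends to the sum of its values for the one-site chains with $x=\kappa_a$. By (11), the same is true of the integer $m$. For one site, (10) gives $m=1$ if $\kappa_a=\kappa$, and $m=0$ otherwise. So eventually
$$\deg\varphi=\#\{a:\kappa_a\ne\kappa\}.$$

For each $a$ with $\kappa_a\neq\kappa$, some root of $\varphi$ stays at bounded distance from $\xi_a$. Otherwise $\varphi(\xi_a-1)/\varphi(\xi_a)\to1$ along a subsequence, and (10) would give $\kappa_a=\kappa$. This accounts for all the roots, so their mutual distances tend to infinity. But by (10), a root at $\xi_b$ forces a root at $\xi_b-1$, a contradiction.

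The set of $\xi$ for which some eigenvalue has a non-regular solution therefore misses a nonempty open set. It is a projection of a constructible set, so it is constructible by Chevalley's theorem. Hence it lies in a proper algebraic subset. ∎

For a regular solution, substituting (10) into (C) gives the wave function in terms of $\varphi$, as in [1].

**Remark.** Theorems 3.2 and 5.2 of [1] also assert uniqueness when $\kappa$ is a multiple root. That assertion is false, which is why part 3 assumes a simple root.

Take $N=2$, and put $\delta=\xi_1-\xi_2$ and $\mathfrak m=(z_1-\kappa,z_2-\kappa)$. If $\kappa$ is a multiple root, then $I\subset\mathfrak m^2$, so $\mathcal P/\mathfrak m^2$ is a quotient of $\mathcal H^*$. In this quotient, $z_1-z_2$ is a joint eigenvector of $X_1$ and $X_2$, with eigenvalues
$$x_1=\kappa(1-1/\delta),\qquad x_2=\kappa(1+1/\delta).$$
By (B) and (C), these values define an eigenvalue of $T$. Put $w=2\lambda+1-\xi_1-\xi_2$. Direct substitution shows that
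$$\varphi=w^2+\beta w+\delta^2-1$$
satisfies (10) for every $\beta$, and is regular whenever $\beta\ne\pm2\delta$. The Theorem itself holds for such twists without change.

## References

[1] J. M. Maillet and G. Niccoli, *On quantum separation of variables*, J. Math. Phys. 59 (2018) 091417, arXiv:1807.11572.

[2] J. M. Maillet and G. Niccoli, *Complete spectrum of quantum integrable lattice models associated to $Y(gl_n)$ by separation of variables*, SciPost Phys. 6 (2019) 071, arXiv:1810.11885.

[3] J. M. Maillet and G. Niccoli, *Complete spectrum of quantum integrable lattice models associated to $\mathcal U_q(\widehat{gl_n})$ by separation of variables*, arXiv:1811.08405.

[4] E. Mukhin, V. Tarasov and A. Varchenko, *Spaces of quasi-exponentials and representations of the Yangian $Y(gl_N)$*, arXiv:1303.1578.

[5] P. Ryan and D. Volin, *Separated variables and wave functions for rational $gl(N)$ spin chains in the companion twist frame*, arXiv:1810.10996; and *Separation of variables for rational $gl(n)$ spin chains in any compact representation, via fusion, embedding morphism and Bäcklund flow*, arXiv:2002.12341.

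[6] I. Mashanova-Golikova, *Simplicity of spectra for Bethe subalgebras in $Y(gl_2)$*, arXiv:1906.09049.

[7] G. Arutyunov, H. Babujian and M. Gao, *Bethe Ansatz without Nesting*, arXiv:2607.11617.

[8] J. M. Nieto García, *Separation of variables for non-diagonalisable models: XXX with twisted boundary conditions*, arXiv:2609.16146.
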